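\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\jx}{\langle\xi\rangle}

\title[Euler equations with quadratic friction]{Global existence and diffusion waves
for the compressible Euler equations with quadratic friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the one-dimensional compressible Euler equations with the quadratic friction $|u|u$,
for data joining two states at rest with different pressures.
Unlike linear friction, this damping degenerates at both end states.
We prove that slowly varying monotone data give global classical solutions,
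whatever the size of the pressure jump.
For data with integrable tails, the solution converges to a self-similar diffusion wave
at the optimal uniform rate $t^{-2/3}$,
and each particle lags behind that wave by $\frac15\log t+O(1)$, for every pressure law.
We also show that the derivatives blow up if the data approach the low pressure state
faster than an explicit exponential rate. For polytropic gases this rate is sharp.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the motion of a gas in a long rough pipe,
which is described in Lagrangian coordinates by
\begin{equation}\label{eq:main}
\begin{cases}
 v_t-u_x=0,\quad u_t+p(v)_x=-|u|u,\quad (t,x)\in(0,\infty)\times\R,\\
 (v,u)(0,x)=(v_0,u_0)(x)\to(v_\pm,0)\quad (x\to\pm\infty).
\end{cases}
\end{equation}
Here $v>0$ is the specific volume, $u$ is the velocity, and the right-hand side is the
Darcy--Weisbach law of turbulent wall friction.
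The pressure is smooth and satisfies $p'<0<p''$, the main example being
$p(v)=v^{-\gamma}$ with $\gamma\ge1$.
The end states satisfy $0<v_-<v_+$, and their difference need not be small.
The data are of class $C^1$ with bounded derivatives. We write
\[
 c(v)=\sqrt{-p'(v)},\quad c_\pm=c(v_\pm),\quad
 h(v)=\int_v^{v_+}c(y)\,dy,\quad H=h(v_-),
\]
and denote the Riemann invariants by $s=h(v)+u$ and $r=h(v)-u$.
Their initial values are always assumed to lie between those of the end states:
\begin{equation}\label{eq:box}
 0\le s_0(x)\le H,\quad 0\le r_0(x)\le H.
\end{equation}
For a gas initially at rest this just means $v_-\le v_0\le v_+$.

We ask whether the friction can keep the solution smooth for all time,
and whether the solution then approaches a solution of the system without inertia,
\begin{equation}\label{eq:par}
 \bar v_t-\bar u_x=0,\quad p(\bar v)_x=-|\bar u|\bar u.
\end{equation}

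Without friction, compression leads to the blow-up of derivatives (Lax \cite{Lax}).
For linear friction, that is for
\begin{equation}\label{eq:lin}
 v_t-u_x=0,\quad u_t+p(v)_x=-\alpha u,\quad \alpha>0,
\end{equation}
both questions have well known answers.
Nishida \cite{Nishida} proved that small smooth solutions are global.
Hsiao and Liu \cite{HL} showed that solutions with different end states converge to a
diffusion wave, which is a function of $x/\sqrt t$.
The rates were improved by Nishihara \cite{Ni} and by Nishihara, Wang and Yang \cite{NWY},
and Zhao \cite{Zh} treated strong waves.
For coefficients $\alpha$ depending on $x$ or $t$ we refer to Matsumura and Nishihara \cite{MN},
Sugiyama \cite{Su}, and Fujimura and Sobajima \cite{FS}.

Several results allow a nonlinear friction which keeps a linear part near $u=0$.
Luskin \cite{Lu} obtained global smooth pipe flows from data with small derivatives.
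His friction factor depends on the Reynolds number and includes the laminar regime.
Zhu and Jiang \cite{ZJ} and Mei \cite{Mei} proved convergence to diffusion waves for the friction
$\alpha u+\beta|u|^{q-1}u$ with $\alpha>0$. The limiting profile is then that of \eqref{eq:lin}.

Much less is known when the linear part is absent.
Ockendon, Ockendon and Falle \cite{OOF} studied pipe flow with quadratic friction,
including its diffusive regime, by formal asymptotics; see also the computations in \cite{NOO}.
Egger and Giesselmann \cite{EG} justified the high friction limit on bounded pipes and bounded
time intervals, assuming that sufficiently regular solutions exist.
Crin-Barat, Shou and Zuazua \cite{CSZ} proved logarithmic decay of the energy on the whole line
for the friction $|u|^{q-1}u$, $1<q<3$.
In their system the end states are equal and the pressure is linear, so that no shock can form.
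As far as we know, neither global existence of classical solutions nor convergence to a
diffusion wave has been proved for \eqref{eq:main}.

Our existence theorem is stated in terms of
\[
 a=-c(v)s_x,\quad b=-c(v)r_x,\quad
 \kappa(v)=\frac{p''(v)}{2c(v)^3},\quad \kappa^*=\max_{[v_-,v_+]}\kappa.
\]
By a classical solution we mean a $C^1$ solution for which $v$, $1/v$, $u$, $v_x$ and $u_x$
are bounded on each compact time interval.

\begin{theorem}\label{thm1}
There exists $\delta>0$, depending only on $p$ and $v_\pm$, such that \eqref{eq:main} has a unique
global classical solution in each of the following cases.

{\rm (i)} The function $g=-p(v_0)_x$ is positive and of class $C^1$, and
\[
 |g'|\le\delta g,\quad 0\le u_0\le\sqrt{g/2},\quad c(v_0)|u_0'|\le g/4.
\]

{\rm (ii)} For some $k\in(0,1/\kappa^*)$ and $m=k(1-\kappa^*k)$, the data satisfy
\begin{equation}\label{eq:inv}
 0\le a\le\min\{ku,m^2\},\quad \tfrac12u^2\le b\le m^2,\quad u\le m.
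\end{equation}
\end{theorem}

Case (i) includes a gas at rest with a slowly decreasing pressure.
In both cases $s_0$ and $r_0$ are nonincreasing, so \eqref{eq:box} is automatic.

The diffusion wave of \eqref{eq:par} is
\[
 \bar v(t,x)=V(\xi),\quad \bar u(t,x)=t^{-1/3}U(\xi),\quad \xi=xt^{-2/3},
\]
where $(V,U)$ is the unique solution (see Lemma \ref{lem:prof}) of
\begin{equation}\label{eq:prof}
 c(V)^2V'=U^2,\quad U'=-\tfrac23\xi V',\quad U>0,\quad (V,U)(\pm\infty)=(v_\pm,0).
\end{equation}
The position of the particle $x$ in the solution and in the diffusion wave is given by
\[
 X(t,x)=\int_0^xv_0(y)\,dy+\int_0^tu(\tau,x)\,d\tau,\quad
 \bar X(t,x)=t^{2/3}\Big(\xi V(\xi)+\frac32U(\xi)\Big).
\]
Thus $(X_x,X_t)=(v,u)$ and $(\bar X_x,\bar X_t)=(\bar v,\bar u)$. We also use the weight
\[
 \ell=\ell(t,x)=(t^{4/3}+x^2)^{1/2}.
\]

\begin{theorem}\label{thm2}
Assume \eqref{eq:box} and
\begin{equation}\label{eq:tail}
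 v_0-v_\pm\in L^1(\R_\pm),\quad |v_0(x)-v_\pm|+|u_0(x)|=O(|x|^{-1})\quad(x\to\pm\infty).
\end{equation}
If the classical solution of \eqref{eq:main} is global, then there is a constant $C$ such that
\begin{gather}
 |v-\bar v|+|u-\bar u|\le \frac{C}{\ell},\label{eq:rate}\\
 \Big|X-\bar X+\frac35\log_+\frac t\ell\Big|\le C\label{eq:delay}
\end{gather}
for all $t\ge1$ and $x\in\R$, where $\log_+=\max\{\log,0\}$.
\end{theorem}

No smallness or monotonicity is required here.
For the monotone data of Theorem \ref{thm1}, the second condition in \eqref{eq:tail}
follows from the first.

The hypotheses of Theorem \ref{thm1} prevent the data from decaying too fast.
The next theorem shows that a restriction of this kind is necessary.

\begin{theorem}\label{thm3}
Put $\sigma_*=|p'(v_+)|/p''(v_+)$. If \eqref{eq:box} holds and
\begin{equation}\label{eq:fast}
 |v_0(x)-v_+|+|u_0(x)|=o(e^{-\sigma_*x})\quad(x\to+\infty),
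\end{equation}
then the first derivatives of the classical solution of \eqref{eq:main} blow up in finite time.
\end{theorem}

In particular, data satisfying \eqref{eq:box} which are constant for large $x$ always lead to
blow-up, however small their amplitude and their derivatives are.

\begin{remark}\label{rem:sharp}
For $p(v)=v^{-\gamma}$, $\gamma\ge1$, we have $\sigma_*=v_+/(\gamma+1)$, and this number is sharp:
for each $\sigma\in(0,\sigma_*)$ there are data satisfying \eqref{eq:inv} for which
$|v_0-v_+|+|u_0|=O(e^{-\sigma x})$. They are constructed at the end of Section 2.
\end{remark}

\begin{remark}
The friction $\lambda|u|u$ with $\lambda>0$ is reduced to \eqref{eq:main} by a dilation of $(t,x)$,
and the case $v_->v_+$ by the change $(x,u)\to(-x,-u)$.
We do not treat equal end states, or weak solutions after the blow-up time.
\end{remark}

Theorem \ref{thm2} determines the exact rates of convergence.
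We write $A\asymp B$ if $A/B$ lies between two positive constants.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm2} we have, as $t\to\infty$,
\[
 X(t,x)=\frac32U(0)\,t^{2/3}-\frac15\log t+O(1)
\]
for each fixed $x$, and
\[
 \|(v-\bar v)(t)\|_{L^q}\asymp t^{-\frac23(1-\frac1q)}\quad(1<q\le\infty),\qquad
 \|(v-\bar v)(t)\|_{L^1}\asymp\log t.
\]
The same rates hold if $\bar v$ is replaced by any fixed translate $\bar v(t+t_0,x+x_0)$.
\end{corollary}

Thus the $L^1$ distance to the diffusion wave diverges and, in contrast with \eqref{eq:lin},
no translation of the wave improves the convergence.
The reason is that $X-\bar X$ solves, to leading order, a wave equation with the
space-time dependent damping coefficient $2\bar u\asymp t\ell^{-2}$.
This damping is effective only in the zone $\ell\ll t$.
Each dyadic part of the range $t^{2/3}\ll|x|\ll t$ contributes the same inertial correction,
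and these contributions add up to the logarithm.

\section{Proof of Theorem \ref{thm1}}
Throughout the paper $C$ denotes various positive constants, and
$\partial_\pm=\partial_t\pm c(v)\partial_x$ are the derivatives along the characteristics.
We write $x=\Gamma(t;y)$ for the characteristic of $\partial_+$ starting from $(0,y)$.
In terms of the Riemann invariants, \eqref{eq:main} reads
\begin{equation}\label{eq:sr}
 \partial_+s=-|u|u,\quad \partial_-r=|u|u.
\end{equation}
Since $|u|u$ is of class $C^1$, the classical local theory applies (see \cite[Chapter 1]{LY}).

\begin{proposition}\label{prop:loc}
The problem \eqref{eq:main} has a unique classical solution on a maximal interval $[0,T_m)$.
The functions $s_x$ and $r_x$ are $C^1$ along the characteristics of $\partial_+$ and $\partial_-$,
respectively, and satisfy there the equations obtained by differentiating \eqref{eq:sr} in $x$.
If $T_m<\infty$, then $(v,1/v,u,v_x,u_x)$ is unbounded on $[0,T_m)\times\R$.
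\end{proposition}

We have $dc/dh=\kappa c$ and
\[
 p(v)_x=ch_x=-\frac{a+b}2,\quad cu_x=\frac{b-a}2,\quad \partial_+h=-b,\quad\partial_-h=a.
\]
Therefore \eqref{eq:sr} gives
\begin{equation}\label{eq:ab}
\begin{aligned}
 \partial_+a&=\Big(|u|-\frac\kappa2a\Big)(b-a),&\qquad \partial_+u&=b-|u|u,\\
 \partial_-b&=\Big(|u|+\frac\kappa2b\Big)(a-b),&\qquad \partial_-u&=a-|u|u.
\end{aligned}
\end{equation}
Maximum principles for weighted derivatives of the Riemann invariants are familiar for
nondegenerate damping and relaxation (see \cite{Da,YZ}).
Here we must also keep $|u|$ above $\kappa a/2$.
This is the purpose of the inequalities $a\le ku$ and $b\ge u^2/2$ in \eqref{eq:inv}.

\begin{lemma}\label{lem:mp}
Let $T<T_m$, and let $\Sigma$ be the strip $[0,T]\times\R$ or its part $\{x\ge\Gamma(t;y)\}$.
Let $f_1,\dots,f_n$ be bounded continuous functions on $\Sigma$ which are nonnegative at $t=0$,
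and put $\omega=\max\{0,-f_1,\dots,-f_n\}$.
Suppose that each $f_j$ is $C^1$ along one family of characteristics, and that its derivative along
this family is at least $-C\omega$ wherever $f_j<0$. Then $\omega=0$.
\end{lemma}

\begin{proof}
Backward characteristics of both families stay in $\Sigma$.
From a point where $f_j<0$ we follow the characteristic back to the last zero of $f_j$.
This gives $\sup_x\omega(t,x)\le C\int_0^t\sup_x\omega(\tau,x)\,d\tau$,
and Gronwall's inequality applies.
\end{proof}

First take $f_1=M-s$ and $f_2=M-r$, where $M$ is an upper bound of the initial values.
Where $s>M$ we have $\partial_+f_1=|u|u\ge-C\max\{r-s,0\}\ge-C\omega$, and $f_2$ is treated alike.
The same argument gives lower bounds. Hence
\begin{equation}\label{eq:range}
\begin{gathered}
 0\le s,r\le H,\qquad v_-\le v\le v_+,\\
 s(t,x),\ r(t,x)\le\varepsilon(y):=\sup_{[y,\infty)}\max\{s_0,r_0\}
 \quad\text{if }x\ge\Gamma(t;y).
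\end{gathered}
\end{equation}
So only the derivatives can blow up, and $0<\kappa\le\kappa^*$ along the solution.

We now treat case (ii). We apply Lemma \ref{lem:mp} to
\begin{gather*}
 f_1=a,\quad f_2=b-\tfrac12u^2,\quad f_3=ku-a,\\
 f_4=m^2-a,\quad f_5=m^2-b,\quad f_6=m-u.
\end{gather*}
Since $ku=f_1+f_3$, we have $u\ge-C\omega$ and $|u|=u+O(\omega)$.
Where $f_j<0$ we also have $f_j=O(\omega)$.
Hence, by \eqref{eq:ab}, the following formula for the derivative of $f_j$
holds up to an error $O(\omega)$ on the set $\{f_j<0\}$:
\begin{align*}
 \partial_+f_1&=ub,\\
 \partial_-f_2&=\frac\kappa2ab+\frac{u^3}2\Big(1-\frac{\kappa u}4\Big),\\
 \partial_+f_3&=(k-u)f_2+\frac{\kappa k}2ub+\frac{u^2}2(k-\kappa k^2-u),\\
 \partial_+f_4&=\Big\{\Big(1-\frac{\kappa k}2\Big)u+\frac\kappa2f_3\Big\}f_5,\\
 \partial_-f_5&=\Big(u+\frac\kappa2b\Big)f_4,\qquad \partial_+f_6=f_5.
\end{align*}
We have $\kappa k<1$, $\kappa m\le1/4$ and $k-\kappa k^2\ge m$.
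So every factor on the right is bounded and is at least $-C\omega$,
and the same is true of the products.
By the lemma, \eqref{eq:inv} holds for all $t<T_m$.
Thus $a$ and $b$ are bounded, and $T_m=\infty$.

In case (i) we show that \eqref{eq:inv} holds at the time $T=16/k$, with $k=1/(2\kappa^*)$.
From $g(y)\ge g(x)e^{-\delta|x-y|}$ and $\int g\,dy=p(v_-)-p(v_+)$ we get $g\le C\delta$.
At $t=0$ the functions $a$ and $b$ lie between $3g/4$ and $5g/4$.
If $\delta$ is small, \eqref{eq:ab} and a continuity argument give $T<T_m$ and
\[
 |a|+|b|\le C\delta,\quad |u|\le C\sqrt\delta\qquad(0\le t\le T).
\]
Then $a/g$ and $b/g$ solve, along the characteristics, a homogeneous linear system with
coefficients of size $O(\sqrt\delta)$.
Gronwall's inequality on backward characteristic triangles yields
\[
 \tfrac23g\le a,b\le\tfrac43g\qquad(0\le t\le T)
\]
for small $\delta$.
Since $u_t=(a+b)/2-|u|u$, we obtain $0\le u\le\sqrt{g/2}+4Tg/3$,
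and hence $u^2\le7g/12$ for small $\delta$.
It follows that $u_t\ge g/12$, so that $ku\ge4g/3\ge a$ at $t=T$.
The other inequalities in \eqref{eq:inv} follow from the bounds just obtained.
Case (ii) now applies from the time $T$ on, and Theorem \ref{thm1} is proved.

\begin{proof}[Proof of Remark \ref{rem:sharp}]
For $p=v^{-\gamma}$ the function $\kappa$ is a multiple of $v^{(\gamma-1)/2}$.
So $\kappa^*=\kappa(v_+)=1/(2c_+\sigma_*)$, and $k=2c_+\sigma$ is admissible.
For small $\epsilon>0$ put $J(h)=\epsilon(1-e^{-h/\epsilon})(1-h/H)$.
Define $h_0=h(v_0)$ and $u_0$ by
\[
 c(v_0)h_0'=-\frac k2J(h_0),\quad h_0(0)=\frac H2,\quad u_0=J(h_0).
\]
Then $h_0\asymp e^{-\sigma x}$ as $x\to+\infty$, and at $t=0$ we have
$a=\frac k2J(1+J')$ and $b=\frac k2J(1-J')$.
On $[0,H]$ we have $0\le J\le\epsilon$, $|J'|\le1$ and $1-J'\ge J/\epsilon$.
Hence \eqref{eq:inv} holds for small $\epsilon$.
\end{proof}

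\section{Proof of Theorem \ref{thm2}}
We first construct the diffusion wave.
We then prove a rough form of \eqref{eq:rate}, deduce \eqref{eq:delay} from it,
and finally use \eqref{eq:delay} to obtain \eqref{eq:rate}.
A bar or a hat on $c$, $h$, $s$, $r$ means that the quantity is evaluated at
$(\bar v,\bar u)$ or at a comparison function $(\hat v,\hat u)$.
We put $\jx=(1+\xi^2)^{1/2}$, so that $\ell=t^{2/3}\jx$.

\begin{lemma}\label{lem:prof}
The problem \eqref{eq:prof} has a unique solution. It satisfies $U\asymp\jx^{-2}$,
$|U^{(j)}|\le C_j\jx^{-2-j}$ and $|V^{(j)}|\le C_j\jx^{-3-j}$ for $j\ge1$.
As $\xi\to\pm\infty$,
\begin{equation}\label{eq:asy}
\begin{gathered}
 U=3c_\pm^2\xi^{-2}+O(\xi^{-4}),\quad U'=-6c_\pm^2\xi^{-3}+O(|\xi|^{-5}),\\
 p(V)-p(v_\pm)=3c_\pm^4\xi^{-3}+O(|\xi|^{-5}).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
If we write $U=F(V)$, then \eqref{eq:prof} gives $\xi=-\frac32F'(V)$ and
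\[
 -F''=\tfrac23c(v)^2F^{-2},\quad F>0\quad\text{in }(v_-,v_+),\qquad F(v_\pm)=0.
\]
This is a singular Dirichlet problem of the type studied in \cite{CRT}.
It has at most one solution, because the right-hand side decreases in $F$.
For $F_0=\{(v-v_-)(v_+-v)\}^{2/3}$ we have $-F_0''F_0^2\asymp1$.
Thus $\epsilon F_0$ is a subsolution and $F_0/\epsilon$ is a supersolution for small $\epsilon$.
Solving between them on compact subintervals and passing to the limit, we get a solution
$F\asymp F_0$. As $F''<0$, the map $-\frac32F'$ is an increasing diffeomorphism onto $\R$.
Its inverse $V$ and $U=F(V)$ solve \eqref{eq:prof}.

The equation $(1/U)'=\frac23\xi c(V)^{-2}$ shows that $U\asymp\jx^{-2}$.
Hence $V-v_\pm=O(|\xi|^{-3})$, and then $1/U=\xi^2/(3c_\pm^2)+O(1)$.
The remaining assertions follow from \eqref{eq:prof} and its derivatives.
\end{proof}

We write $f\in S(\mu)$ if $|(t\partial_t)^i(\ell\partial_x)^jf|\le C_{ij}\mu$ for all $i,j\ge0$
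in the region under consideration. For $t\ge1$ we have
\begin{equation}\label{eq:size}
 \bar u\asymp t\ell^{-2},\quad \bar u\in S(t\ell^{-2}),\quad \bar v\in S(1),\quad \ell^3\ge t^2,
\end{equation}
and all first derivatives of $\bar v$ and $\bar u$ are $O(1/\ell)$.

Neither this section nor the proof of \eqref{eq:range} uses the sign of $p''$,
and only the values of $p$ near $[v_-,v_+]$ matter here.
We may therefore apply our estimates to the reflected problem
\begin{equation}\label{eq:refl}
\begin{gathered}
 \tilde v(t,x)=v_++v_--v(t,-x),\quad \tilde u(t,x)=u(t,-x),\\
 \tilde p(v)=-p(v_++v_--v).
\end{gathered}
\end{equation}
This change preserves the form of \eqref{eq:main} and the conditions \eqref{eq:box} and \eqref{eq:tail}.
It maps the diffusion wave to the diffusion wave, and it turns $(s,r)$ into $(H-r,H-s)$.
So it is enough to bound $s-\bar s$ and $r-\bar r$ from above.

For a smooth pair $(\hat v,\hat u)$ with $\hat u>0$ we put
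\begin{gather*}
 Y=s-\hat s,\quad Z=r-\hat r,\\
 R_1=\hat c(\hat u_x-\hat v_t),\quad R_2=\hat u_t+p(\hat v)_x+\hat u^2.
\end{gather*}
By \eqref{eq:sr},
\begin{equation}\label{eq:YZ}
\begin{aligned}
 \partial_+Y&=-(|u|u-\hat u^2)-(c-\hat c)\hat s_x-R_1-R_2,\\
 \partial_-Z&=(|u|u-\hat u^2)+(c-\hat c)\hat r_x-R_1+R_2.
\end{aligned}
\end{equation}
When $\hat s_x$ and $\hat r_x$ are small compared with $\hat u$, this system obeys a comparison
principle of the quasimonotone type known for relaxation systems (see \cite{Na}).
We use it to prove the rough estimate.

\begin{proposition}\label{prop:rough}
Assume \eqref{eq:box} and $s_0,r_0=O(1/x)$ as $x\to+\infty$.
If the classical solution is global, then
\[
 s-\bar s,\ r-\bar r\le C\ell^{-1}(1+t/\ell)^{1/2}\qquad(t\ge1,\ x\in\R).
\]
\end{proposition}

\begin{proof}
We use three large parameters $M$, $K$, $T$, chosen in this order.
Until $K$ and $T$ are fixed, the constants do not depend on them. Let
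\[
 G(\xi)=\jx^{-3/2}+MU(\xi)^2,\quad \eta=Kt^{-1/2},
\]
and define the comparison function by
\begin{gather*}
 p(\hat v)=p(\bar v)+\eta G,\qquad \hat u=w-\frac{w_t}{2w},\\
 w=\sqrt{-p(\hat v)_x}=\bar uz,\qquad z=\Big(1-\frac{\eta G'}{U^2}\Big)^{1/2}.
\end{gather*}
We work in the region
\[
 \mathcal D=\{t\ge T,\ -\theta t\le x\le2c^*t\},\quad\text{where }
 c^*=\max_{[v_-,v_+]}c,\quad K\theta^{3/2}=\tfrac92c_-^4.
\]
There $\ell\le Ct$, $\eta$ is small, and $\eta\jx^{3/2}=K(\ell/t)^{3/2}$.

\emph{Size of the comparison function.}
By \eqref{eq:asy}, as $\xi\to\pm\infty$,
\begin{equation}\label{eq:z}
 z^2-1=\pm\frac{\eta|\xi|^{3/2}}{6c_\pm^4}(1+o(1)),\quad
 \xi z_\xi=\Big(\frac34+o(1)\Big)\frac{z^2-1}{z},
\end{equation}
while $z=1+O(\eta)$ for bounded $\xi$.
The choice of $\theta$ therefore gives $z\ge2/5$ and $z^2\asymp1+\eta\jx^{3/2}$ in $\mathcal D$.
Since $z^2-1\in S(\eta\jx^{3/2})$, it follows that
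\begin{equation}\label{eq:w}
 \frac{w_t}w\in S(t^{-1}),\quad \frac{w_x}w\in S(\ell^{-1}),\quad
 \ell w\asymp\frac{zt}\ell\ge C^{-1}K^{1/2}.
\end{equation}
In particular $w/2\le\hat u\le2w$ for large $K$. Moreover
\begin{equation}\label{eq:slow}
 |\hat s_x|+|\hat r_x|\le C(w+\ell^{-1})\hat u,
\end{equation}
and $\sup_{\mathcal D}(w+\ell^{-1})\to0$ as $T\to\infty$.

\emph{The residuals.}
Put $I=t\eta^{-1}(w_x-\hat v_t)$. Using $\bar u_x=\bar v_t$ we find
\begin{equation}\label{eq:I}
 I=-\Big(\frac{G'}{U(1+z)}\Big)_\xi-\frac1{\hat c^2}\Big(\frac12G+\frac23\xi G'\Big)
   +\frac{2\xi U^2}{3\eta}\Big(\frac1{\hat c^2}-\frac1{\bar c^2}\Big).
\end{equation}
The last term is $O(\jx^{-3}G)$. By \eqref{eq:asy} and \eqref{eq:z}, as $\xi\to\pm\infty$,
\begin{equation}\label{eq:far}
\begin{aligned}
 c_\pm^2|\xi|^{3/2}I&=\frac12-\frac1{4(1+z)}-\frac{3(z-1)}{8z(1+z)}+o(1)\\
 &=\frac{4z^2-z+3}{8z(1+z)}+o(1)\ge\frac14+o(1),
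\end{aligned}
\end{equation}
uniformly for small $\eta$ and $z\ge2/5$.
On bounded sets of $\xi$, the function $I$ converges uniformly as $\eta\to0$ to
\[
 \mathcal LG=-\Big(\frac{G'}{2U}\Big)'-\frac1{\bar c^2}\Big(\frac12G+\frac23\xi G'\Big)
 -\frac23\xi(\bar c^{-2})'G.
\]
The calculation \eqref{eq:far} with $z=1$ shows that $\mathcal L\jx^{-3/2}>0$ for large $|\xi|$.
From $U'=-\frac23\xi U^2\bar c^{-2}$ we get $\mathcal L(U^2)=U^2/(6\bar c^2)$.
So we can fix $M$ such that $\mathcal LG>0$ on $\R$.
Using \eqref{eq:far} for large $|\xi|$ and this positivity elsewhere,
we obtain $I\ge C^{-1}\jx^{-3/2}$ in $\mathcal D$ for large $T$.
Together with \eqref{eq:w} this gives
\[
 R_1\ge\frac{C^{-1}K(t/\ell)^{1/2}-C}{t\ell},\qquad
 R_2=\Big(\frac{w_t}{2w}\Big)^2-\Big(\frac{w_t}{2w}\Big)_t=O(t^{-2}).
\]
Hence $R_1>|R_2|$ in $\mathcal D$ for large $K$.

\emph{The boundary values.}
In $\mathcal D$ we have
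\[
 \hat h\asymp p(\hat v)-p(v_+)\ge C^{-1}(\jx^{-3}+\eta\jx^{-3/2})\asymp\ell w^2.
\]
By \eqref{eq:w}, for large $K$ we get $\hat u\le\hat h/2$ and
\begin{equation}\label{eq:low}
 \hat s>\hat r\ge\hat h/2\ge C^{-1}K/t.
\end{equation}
On the line $x=-\theta t$, \eqref{eq:asy} gives
\[
 p(\hat v)-p(v_-)=\big(\tfrac32+o(1)\big)c_-^4|\xi|^{-3}\asymp\theta^{-3}t^{-1},\qquad
 \hat u\le C\theta^{-2}t^{-1}.
\]
Since $\theta\to0$ as $K\to\infty$, we have $\hat s>\hat r>H$ there for large $K$.

We compare $(\hat s,\hat r)$ with the translated solution $(s,r)(t-T,x+x_0)$, $x_0\ge0$,
which we again denote by $(s,r)$. By \eqref{eq:range},
\begin{equation}\label{eq:right}
 s,r\le\varepsilon(x/2)\le C/x\qquad(x\ge2c^*t).
\end{equation}
Thus $Y,Z<0$ on both lateral boundaries of $\mathcal D$ if $K$ is large.
We fix such a $K$, and then $T$.
By \eqref{eq:low}, we can choose $x_0$ so large that $Y,Z<0$ also at $t=T$.

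\emph{Comparison.}
Suppose that $\max\{Y,Z\}$ vanishes somewhere in $\mathcal D$, and take such a point with the
least $t$. For all real $u\ne\hat u$ we have $(|u|u-\hat u^2)/(u-\hat u)\ge\hat u/2$.
If $Y=0\ge Z$ at our point, then $u-\hat u=|Z|/2$ and $|c-\hat c|\le C|Z|$.
By \eqref{eq:YZ} and \eqref{eq:slow},
\[
 \partial_+Y\le-\tfrac14\hat u|Z|+C|\hat s_x||Z|-R_1-R_2<0,
\]
which is impossible at a first zero of $Y$.
If $Z=0\ge Y$, we get $\partial_-Z<0$ in the same way.
Hence $Y,Z<0$ in $\mathcal D$.

In $\mathcal D$ we have
\[
 |\hat v-\bar v|+|\hat u-\bar u|\le C(\eta G+\bar u|z^2-1|+t^{-1})\le Ct^{1/2}\ell^{-3/2},
\]
so the desired bound holds there for the translated solution.
Outside $\mathcal D$, for $t\ge T$, the pair $(\bar v,\bar u)$ is within $C/\ell$ of the end state.
There the bound follows from $s,r\le H$ on the left and from \eqref{eq:right} on the right.
Finally we can undo the translation, because the first derivatives of $\bar v$ and $\bar u$
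are $O(1/\ell)$.
\end{proof}

From now on we assume \eqref{eq:tail}. Proposition \ref{prop:rough} and \eqref{eq:refl} give
\begin{equation}\label{eq:rough}
 |v-\bar v|+|u-\bar u|\le C\ell^{-1}(1+t/\ell)^{1/2}\qquad(t\ge1).
\end{equation}
With a new small parameter $\theta$, we split the half plane $t\ge1$ into the zone
\[
 \Omega_\theta=\{(t,x);\ \ell\le\theta t\}
\]
and its complement.
Where $\ell\ge\theta t$, \eqref{eq:rough} already implies \eqref{eq:rate}.
It also implies
\begin{equation}\label{eq:out}
 |X-\bar X|\le C_\theta\qquad(\ell\ge\theta t,\ t\ge1).
\end{equation}
Indeed, $\bar X(+0,x)=v_\pm x$ for $\pm x>0$, so $X-\bar X$ is bounded on bounded time intervals
by \eqref{eq:tail}. If $t$ is large and $\ell\ge\theta t$, then $|x|\ge\theta t/2$, and
$|(u-\bar u)(\tau,x)|\le C_\theta/t$ for $1\le\tau\le t$. Integration in $\tau$ proves \eqref{eq:out}.

It remains to study $\Omega_\theta$. There, by \eqref{eq:size},
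\begin{equation}\label{eq:small}
 t\ge\theta^{-3},\quad \frac t{\ell^2}\le\frac\ell t\le\theta,\quad \frac1\ell\le C\theta\bar u.
\end{equation}
In the computations below the constants do not depend on $\theta$.
We use comparison functions of the form
\[
 (\hat v,\hat u)=(\Phi_x,\Phi_t),\quad \Phi=\bar X+\phi,\quad
 \phi_t\in S(t^{-1}),\quad \phi_x\in S(\ell^{-1}).
\]
For small $\theta$ they satisfy $\hat u\asymp\bar u$ and $R_1=0$.
The other residual $R:=R_2$ belongs to $S(\ell^{-2})$, and
\begin{equation}\label{eq:R}
 R=\bar u_t+\mathcal A\phi+O(t^{-2}+\ell^{-3}),\qquad
 \mathcal A\phi:=2\bar u\phi_t-(\bar c^2\phi_x)_x.
\end{equation}
By \eqref{eq:rough},
\begin{equation}\label{eq:YZsmall}
 |Y|+|Z|\le Ct^{1/2}\ell^{-3/2}\le C\theta^{1/2}\hat u,
\end{equation}
and in particular $u>0$. Put
\[
 W=X-\Phi,\quad D=\frac{Y-Z}2=W_t,\quad N=\frac{Y+Z}2=h-\hat h.
\]
We have $cW_x=-N+O(N^2)$ and $c-\hat c=\kappa(\hat v)\hat cN+O(N^2)$,
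as well as $\hat h_x=O(1/\ell)$ and $\hat u_x=O(1/t)$. Hence \eqref{eq:YZ} gives
\begin{equation}\label{eq:sys}
\begin{aligned}
 \partial_+Y&=-2\hat uD-D^2-\hat c_xN-R+O(|N|/t+N^2/\ell),\\
 \partial_-Z&=2\hat uD+D^2+\hat c_xN+R+O(|N|/t+N^2/\ell),\\
 \partial_+W&=-Z+O(N^2),\qquad \partial_-W=Y+O(N^2).
\end{aligned}
\end{equation}

\begin{proof}[Proof of \eqref{eq:delay}]
Let
\[
 \phi_1=-\frac35\log\frac t\ell=-\frac15\log t+\frac35\log\jx.
\]
Then $t\partial_t\phi_1=-\frac35+O(\jx^{-2})$, and
$t^{4/3}\bar u_t=-\frac13U-\frac23\xi U'$. By \eqref{eq:asy}, as $\xi\to\pm\infty$,
\[
 t^{4/3}(\bar u_t+\mathcal A\phi_1)
 =\Big(3-\frac{18}5+\frac35\Big)c_\pm^2\xi^{-2}+O(\xi^{-4})=O(\xi^{-4}).
\]
This cancellation determines the coefficient $3/5$.
The left-hand side depends only on $\xi$, so
\[
 |\bar u_t+\mathcal A\phi_1|\le Ct^{-4/3}U^2.
\]
Next, \eqref{eq:prof} gives $\mathcal A(U(\xi))=\frac23t^{-4/3}U^2$.
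The function $\ell/t=t^{-1/3}\jx$ is at most $1$ in $\Omega_\theta$ and satisfies
$t\partial_t(\ell/t)\le-\ell/(3t)$. As $(\bar c^2\jx')'=O(\jx^{-3})$, we obtain
\[
 \mathcal A(-\ell/t)\ge\frac1{Ct\ell}-Ct^{-4/3}U^2.
\]
We take $\phi_2=M_1U(\xi)-\ell/t$ with a large constant $M_1$, and
$\Phi^\pm=\bar X+\phi_1\pm\phi_2$.
By \eqref{eq:small} we have $t^{-2}+\ell^{-3}\le2\theta/(t\ell)$.
So \eqref{eq:R} shows that, for small $\theta$, the residual $R$ is positive in $\Omega_\theta$
for $\Phi^+$ and negative for $\Phi^-$.

Let $\Phi=\Phi^+$, and put
\[
 P=W+\frac{2Y}{3\hat u},\qquad Q=W-\frac{2Z}{3\hat u}.
\]
By \eqref{eq:small}, $\partial_\pm\hat u=O(\theta\hat u^2)$ and $\hat c_x=O(\theta\hat u)$.
Thus \eqref{eq:YZsmall} and \eqref{eq:sys} yield
\begin{align*}
 \partial_+P&=-\frac{2Y+Z}3-\frac{2R}{3\hat u}+O\big(\theta^{1/2}(|Y|+|Z|)\big),\\
 \partial_-Q&=\frac{Y+2Z}3-\frac{2R}{3\hat u}+O\big(\theta^{1/2}(|Y|+|Z|)\big).
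\end{align*}
We claim that, for small $\theta$, the maximum of $\max\{W,P,Q\}$ on the compact set
$\Omega_\theta\cap\{t\le t_1\}$ is attained where $\ell=\theta t$.
Suppose that it is attained at a point with $\ell<\theta t$.
The largest of the three functions then has a nonnegative derivative there in every
direction of increasing $t$. There are three cases.
\begin{itemize}
\item If $P\ge Q$ and $P\ge W$, then $Y+Z\ge0$ and $Y\ge0$.
Hence $2Y+Z\ge(|Y|+|Z|)/2$, and $\partial_+P<0$.
\item If $Q\ge P$ and $Q\ge W$, then $Y+Z\le0$ and $Z\le0$.
Hence $Y+2Z\le-(|Y|+|Z|)/2$, and $\partial_-Q<0$.
\item If $W>P$ and $W>Q$, then $Y<0<Z$, and $W_t=D<0$.
\end{itemize}
Each case is a contradiction, and the claim follows.

On $\ell=\theta t$ the functions $W$, $P$, $Q$ are bounded by \eqref{eq:out} and \eqref{eq:YZsmall}.
Since $t_1$ is arbitrary, $X-\Phi^+$ is bounded above in $\Omega_\theta$.
For $\Phi=\Phi^-$ the same argument applies to $-W$, $-P$, $-Q$,
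and shows that $X-\Phi^-$ is bounded below.
As $\phi_2$ is bounded, $X-\bar X-\phi_1$ is bounded in $\Omega_\theta$.
Together with \eqref{eq:out}, this proves \eqref{eq:delay}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate}]
Now let $\Phi=\bar X+\phi_1$. By \eqref{eq:delay}, there is $B\ge1$ such that $|W|\le B$
whenever $\ell\le t$. We choose $\theta$ anew.
In the spirit of Bernstein's gradient estimates, we bound $Y$ and $Z$ by a concave function of $W$.
Put $K=\theta^{-2/3}$ and define two functions of the independent variables $(t,x,W)$ by
\begin{equation}\label{eq:psi}
 \psi=\frac K\ell(2B^2-W^2),\qquad
 \chi=\frac{\psi\psi_W-(\hat c\psi)_x-R}{2\hat u}.
\end{equation}
Subscripts on $\psi$ and $\chi$ denote partial derivatives in these variables.
For $(t,x)\in\Omega_\theta$ and $|W|\le B$ we have
\begin{equation}\label{eq:psib}
\begin{gathered}
 \psi\asymp K/\ell,\qquad |\psi_W|+t|\psi_t|+\ell|\psi_x|\le CK/\ell,\\
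 |\chi|+|\chi_W|+t|\chi_t|+\ell|\chi_x|\le CK^2/t.
\end{gathered}
\end{equation}
The function $\chi-\psi\psi_W/(2\hat u)$ and its derivative in $W$ are $O(K/t)$.
Hence, for small $\theta$,
\begin{equation}\label{eq:good}
 \psi\chi_W-\chi\psi_W=\frac{\psi^2\psi_{WW}}{2\hat u}+O\Big(\frac{K^2}{t\ell}\Big)
 \le-\frac{K^3}{Ct\ell}.
\end{equation}
We claim that, with $W=W(t,x)$ inserted in $\psi$ and $\chi$,
\begin{equation}\label{eq:claim}
 Y<\psi+\chi,\quad Z<\psi-\chi\qquad\text{in }\Omega_\theta.
\end{equation}
We have $|\chi|\le CK\theta\psi\le\psi/2$.
On $\ell=\theta t$, \eqref{eq:YZsmall} gives $|Y|+|Z|\le C\theta^{-1/2}/\ell<\psi/2$.
So \eqref{eq:claim} holds on the boundary.
If it fails somewhere, we take a point of failure with the least $t$.
At this point, for some $d\ge0$, one of the following holds:
\begin{align*}
 \text{(a)}\quad &Y=\psi+\chi,\quad Z=\psi-\chi-d,\quad D=\chi+d/2,\quad N=\psi-d/2;\\
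 \text{(b)}\quad &Z=\psi-\chi,\quad Y=\psi+\chi-d,\quad D=\chi-d/2,\quad N=\psi-d/2.
\end{align*}
Let $\Lambda$ be the total derivative $\partial_+(Y-\psi-\chi)$ in case (a),
and $\partial_-(Z-\psi+\chi)$ in case (b). Then $\Lambda\ge0$.
We compute $\Lambda$ from \eqref{eq:sys}. The terms
\[
 \mp\big(2\hat u\chi+\hat c_x\psi+\hat c\psi_x+R-\psi\psi_W\big)
\]
vanish by \eqref{eq:psi}. In both cases we are left with
\[
 \Lambda=-\hat ud+\psi\chi_W-\chi\psi_W+\mathcal E,
\]
where
\begin{align*}
 |\mathcal E|\le C\big\{&D^2+|\psi_t|+|\chi_t|+|\chi_x|+|\chi\chi_W|+(t^{-1}+|\psi_x|)|N|\\
 &+(\ell^{-1}+|\psi_W|+|\chi_W|)(d+N^2)\big\}.
\end{align*}
By \eqref{eq:small} and \eqref{eq:YZsmall}, we have $K/\ell\le1$ and
$K/\ell+d\le C\theta^{1/3}\hat u$. Therefore \eqref{eq:psib} gives
\begin{align*}
 |\mathcal E|&\le C\Big\{\frac{K^2}{t\ell}+\frac{K^4}{t^2}+\frac{K^3}{\ell^3}
   +\Big(\frac K\ell+d\Big)d\Big\}
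 \le C\theta^{1/3}\Big(\frac{K^3}{t\ell}+\hat ud\Big).
\end{align*}
In view of \eqref{eq:good}, $\Lambda<0$ for small $\theta$.
This contradiction proves \eqref{eq:claim}.

We fix such a $\theta$. Since $\hat s-\bar s$ and $\hat r-\bar r$ are $O(1/\ell)$,
we obtain $s-\bar s\le C/\ell$ and $r-\bar r\le C/\ell$ in $\Omega_\theta$,
and by \eqref{eq:rough} everywhere in $t\ge1$.
The reflection \eqref{eq:refl} gives the lower bounds.
This proves \eqref{eq:rate}, and with it Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The formula for $X$ follows from \eqref{eq:delay} and
$\bar X(t,x)=\frac32U(0)t^{2/3}+O(|x|)$.
For $q>1$ the upper bound follows by integrating \eqref{eq:rate}.
For $q=1$, \eqref{eq:rate} bounds the integral over $|x|\le t$ by $C\log t$.
The functions $v_+-\bar v$ and $v_+-v$ are nonnegative.
The integral of the first over $x>t$ is bounded by \eqref{eq:asy},
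and then so is that of the second by \eqref{eq:delay}. The region $x<-t$ is treated alike.

For the lower bounds we use \eqref{eq:delay} in the form
\[
 \int_0^{\xi t^{2/3}}(v-\bar v)(t,y)\,dy=\frac35\log\jx+O(1)\qquad(\jx\le t^{1/3}).
\]
Taking $\jx=t^{1/3}$ settles the case $q=1$.
For a large fixed $\xi$ the integral is at least $1$, and H\"older's inequality settles the case $q>1$.
A fixed translation changes $\bar X$ by $O(1)$ and $\bar v$ by $O(1/\ell)$,
so the same proof applies to the translates.
\end{proof}

\section{Proof of Theorem \ref{thm3}}
Suppose that the classical solution is global.
We shall find two characteristics of $\partial_+$ which cross.
Since $p''>0$, the speed $c$ is an increasing function of $h\in[0,H]$, and
\begin{equation}\label{eq:c}
 c=c_++c_+\kappa(v_+)h+O(h^2)=c_++\frac{h}{2\sigma_*}+O(h^2).
\end{equation}

Fix $y_0$ with $s_0(y_0)>0$.
By \eqref{eq:range} we have $u\le s/2\le h$, and so $\partial_+s\ge-s^2/4$.
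Along $\Gamma(t;y_0)$ it follows that
\[
 h\ge\frac s2\ge\frac2{t+4/s_0(y_0)}.
\]
By the monotonicity of $c$ and \eqref{eq:c},
\begin{equation}\label{eq:lowG}
 \Gamma(t;y_0)\ge c_+t+\sigma_*^{-1}\log t-C\qquad(t\ge1).
\end{equation}

Next we bound $\Gamma(t;y)$ from above for large $y>0$, with constants independent of $y$.
This curve lies in $x\ge c_+t$. By \eqref{eq:range} and Proposition \ref{prop:rough}, we have on it
\begin{equation}\label{eq:srb}
 0\le s,r\le\min\Big\{\varepsilon(y),\frac C{1+t}\Big\}.
\end{equation}
To control the integral of $r$, consider
\[
 \mu(t,x)=\int_x^\infty(v_+-v_0(x'))\,dx'+\int_0^tu(\tau,x)\,d\tau.
\]
It satisfies $\mu_x=v-v_+\le0$ and tends to zero as $x\to+\infty$. Hence $\mu\ge0$.
Since $c$ decreases in $v$, we have $c(v)(v_+-v)\ge h$, and therefore
$\partial_+\mu\le u-h=-r$. Thus
\begin{equation}\label{eq:intr}
 \int_0^\infty r(t,\Gamma(t;y))\,dt\le\mu(0,y),
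\end{equation}
and the right-hand side tends to zero as $y\to\infty$.

If $u<0$, then $|u|\le r/2$. So in all cases $|u|u\ge u^2-r^2/2$, and \eqref{eq:sr} gives
\[
 \partial_+s+\frac{s^2}4\le\frac{sr}2+\frac{r^2}4.
\]
We put $E(t)=\exp\big(\frac14\int_0^ts(\tau,\Gamma(\tau;y))\,d\tau\big)$.
The last inequality becomes
\[
 E''\le\frac r2E'+\frac{r^2}{16}E,\qquad E(0)=1,\quad E'(0)\le\frac{\varepsilon(y)}4.
\]
Let $A(t)=\max_{[0,t]}E'$. Then $E\le1+tA$, and \eqref{eq:srb} gives $rE\le\varepsilon(y)+CA$.
Integrating and using \eqref{eq:intr}, we obtain
\[
 A(t)\le\frac{\varepsilon(y)}4+C\mu(0,y)\big(\varepsilon(y)+A(t)\big).
\]
For large $y$ it follows that $A\le\varepsilon(y)$, and so $E(t)\le1+\varepsilon(y)t$.
Since $h=(s+r)/2$, this and \eqref{eq:intr} give
\[
 \int_0^th(\tau,\Gamma(\tau;y))\,d\tau\le2\log(1+\varepsilon(y)t)+C.
\]
By \eqref{eq:c} and \eqref{eq:srb}, we conclude that
\begin{equation}\label{eq:upG}
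 \Gamma(t;y)\le y+c_+t+\sigma_*^{-1}\log(1+\varepsilon(y)t)+C.
\end{equation}

Characteristics of the same family of a classical solution do not meet,
so $\Gamma(t;y_0)<\Gamma(t;y)$ for $y>y_0$.
Hence \eqref{eq:lowG} and \eqref{eq:upG} imply
\[
 t\le Ce^{\sigma_*y}(1+\varepsilon(y)t)\qquad(t\ge1).
\]
Dividing by $t$ and letting $t\to\infty$, we find $e^{\sigma_*y}\varepsilon(y)\ge C^{-1}$
for all large $y$. This contradicts \eqref{eq:fast}.
Therefore $T_m<\infty$, and by Proposition \ref{prop:loc} and \eqref{eq:range}
the first derivatives are unbounded as $t\to T_m$. Theorem \ref{thm3} is proved.

\end{document}
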